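\documentclass[10pt]{amsart}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\RS}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{cora}{Corollary A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{The new main inequality on arbitrary Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every Riemann surface, the new main inequality holds exactly when the associated minimal map to a product of $\R$-trees is minimizing, and that it is enough to test the inequality on compactly supported data. The proof determines the infimum of the Reich-Strebel integral over any Teichm\"uller class. We deduce the inequality for any number of proportional differentials. We also show that the criterion fails for maps that fold, and that for minimal disks in $\R^3$ the inequality lies strictly between area minimization and stability.
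\end{abstract}
\maketitle

\section{Introduction}

Fix a Riemann surface $S$. For an integrable holomorphic quadratic differential $\phi$ on $S$ and a quasiconformal map $f:S\to S'$ with Beltrami form $\mu$, put
$$\RS(\phi,f)=\int_S|\phi|\cdot\frac{|\mu|^2}{1-|\mu|^2}-\re\int_S\phi\cdot\frac{\mu}{1-|\mu|^2}.$$
Write $f\simeq F$ when two quasiconformal maps are homotopic relative to the ideal boundary, which may be empty. We say that non-zero differentials $\phi_1,\dots,\phi_n$ with sum zero \emph{satisfy the new main inequality} if
\begin{equation}\label{nmi}
\sum_{i=1}^n\RS(\phi_i,f_i)\geq 0
\end{equation}
for every $S'$ and all quasiconformal maps $f_1\simeq\dots\simeq f_n:S\to S'$.

The inequality is due to Markovi\'c, who showed that on closed surfaces it holds for $n=2$ \cite{M1} and can fail for $n\geq3$ \cite{M2} (see also \cite{MSS}). The case $n=2$ was later proved on the disk by Sagman \cite{Sa}, and on all hyperbolic surfaces, even for locally quasiconformal maps, by Sagman and \v{S}ari\'c \cite{SaS}. For general $n$, Markovi\'c and Sagman \cite[Theorem A]{MS} found the geometric meaning of (\ref{nmi}) on a closed surface: it says that a certain minimal map to a product of $\R$-trees is a global minimizer. On the disk, the easier implication, from minimizing to the inequality, appears in \cite[Proposition 3.4]{Sa}.

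The theorem of Markovi\'c and Sagman has two hypotheses: the surface is closed, and the maps to the trees do not fold. In Section \ref{trees} we remove the first hypothesis entirely. In Section \ref{folded} we show that the second cannot be removed.

\subsection{Minimal maps to products of $\R$-trees}
A holomorphic quadratic differential $\phi\neq0$ on $S$ determines an $\R$-tree $T_\phi$, the leaf space of its vertical foliation on the universal cover $\tilde S$. The deck group $\Gamma$ acts on $T_\phi$, and the projection $\pi_\phi:\tilde S\to T_\phi$ is equivariant and harmonic. When $\phi$ is integrable, we define a functional on the Teichm\"uller space $\mathbf T(S)$ by
$$\mathbf E_\phi([f:S\to S'])=\inf_u\E(S',u).$$
Here $\E$ is the energy, and $u:\tilde S'\to T_\phi$ ranges over the equivariant locally Lipschitz maps with the same boundary values as $\pi_\phi\circ f^{-1}$. The last condition means that the distance between the two maps tends to zero along almost every path that leaves all compact subsets of $S'$ (Definition \ref{bvdef}). It is vacuous on closed surfaces, where we recover the functional of \cite{MS}.

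If $\phi_1+\dots+\phi_n=0$, then $\pi=(\pi_{\phi_1},\dots,\pi_{\phi_n})$ is a minimal map to $X=\prod_iT_{\phi_i}$. We denote the action on $X$ by $\rho$ and set $\mathbf E_\rho=\sum_i\mathbf E_{\phi_i}$. We call $\pi$ \emph{area minimizing} if no equivariant Lipschitz modification over a compact subset of $S$ lowers its area. We call quasiconformal maps $f_1,\dots,f_n:S\to S'$ a \emph{compactly supported family} if, for some compact $K$, they are equal and conformal on $S\setminus K$ and homotopic relative to $S\setminus K$.

\begin{thma}
Let $S$ be any Riemann surface, and let $\phi_1,\dots,\phi_n$ be non-zero integrable holomorphic quadratic differentials with sum zero. The following are equivalent.
\begin{enumerate}
\item $S$ is a global minimizer of $\mathbf E_\rho$ on $\mathbf T(S)$.
\item $\phi_1,\dots,\phi_n$ satisfy the new main inequality.
\item The inequality (\ref{nmi}) holds for all compactly supported families.
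\item $\pi$ is area minimizing.
\end{enumerate}
Conditions (3) and (4) remain equivalent without the integrability assumption.
\end{thma}

The surface may have infinite genus, and its Fuchsian group may be of either kind. Condition (3) has the following consequence.

\begin{cora}
An integrable tuple satisfies the new main inequality on $S$ if and only if it does so on every relatively compact subdomain. Among integrable tuples, the property is closed under locally uniform convergence.
\end{cora}

Behind Theorem A is an identity for a single differential, valid at every point of $\mathbf T(S)$. For hyperbolic $S$, let $f_\#\phi$ be the image of $\phi$ under the mapping by heights: the integrable holomorphic quadratic differential on $S'$ whose vertical foliation is equivalent to the push-forward of that of $\phi$ (see Section \ref{proofB}). We write $\|\cdot\|$ for the $L^1$ norm.

\begin{thmb}
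Let $\phi\neq0$ be an integrable holomorphic quadratic differential on any Riemann surface $S$. Then $\mathbf E_\phi(S)=\frac12\|\phi\|$, and for every quasiconformal $f:S\to S'$,
$$\inf_{F\simeq f}\RS(\phi,F)=\mathbf E_\phi([f])-\mathbf E_\phi(S).$$
If $S$ is hyperbolic, then the infimum defining $\mathbf E_\phi([f])$ is attained and equals $\frac12\|f_\#\phi\|$.
\end{thmb}

For $f=\mathrm{id}$ this is the main inequality of Reich and Strebel. The lower bound $2\RS(\phi,F)\geq\|f_\#\phi\|-\|\phi\|$ is a form of the known Dirichlet principle for foliations (see \cite[Section 2]{S3}). Our contribution is that this bound is sharp in every Teichm\"uller class of every surface.

For closed surfaces, sharpness is implicit in \cite{MS}. There the tree is approximated by hyperbolic surfaces, following Wolf \cite{W}, and the maps $F$ are built from harmonic diffeomorphisms. That argument depends on the Thurston compactification, and the energies it compares are infinite when $S$ has infinite hyperbolic area. We keep the idea of using harmonic diffeomorphisms. However, we first lift an arbitrary competitor from the tree to the surface, and only then choose a compact subsurface and a negatively curved metric adapted to that lift.

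Combined with a length-area argument, Theorem A extends the case $n=2$ to any number of factors.

\begin{thmc}
On any Riemann surface and for any $n$, non-zero complex multiples of one integrable holomorphic quadratic differential satisfy the new main inequality whenever their sum is zero.
\end{thmc}

Thus (\ref{nmi}) always holds when the $\phi_i$ span a space of dimension one. Dimension two is already too large, since (\ref{nmi}) can fail for $n=3$.

\subsection{Folded maps and minimal surfaces in $\R^3$}
A general harmonic map to an $\R$-tree is a leaf space projection followed by a folding. Markovi\'c and Sagman give heuristic reasons why their criterion should not extend to such maps \cite[Section 3.3]{MS}. For a minimal disk $h$ in $\R^n$ and the Hopf differentials of its coordinates, one has
$$h\text{ is area minimizing}\ \Longrightarrow\ \text{the new main inequality}\ \Longrightarrow\ h\text{ is stable}.$$
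The first arrow follows from Theorem A, because folding does not increase area. The second comes from \cite[Corollary B]{MS}, under the boundary regularity assumed there. We show that neither arrow can be reversed, and that folding breaks the criterion on closed surfaces too.

\begin{thmd}\leavevmode
\begin{enumerate}
\item In every genus at least $2$, there is a closed Riemann surface $S$ and an equivariant minimal map from $\tilde S$ to a product of two $\R$-trees such that the Hopf differentials satisfy the new main inequality, but $S$ does not minimize the energy functional of the action.
\item There is a minimal map $\overline\D\to\R^3$ that satisfies the new main inequality and is not area minimizing.
\item There is a strictly stable minimal immersion $\overline\D\to\R^3$ that violates the new main inequality.
\end{enumerate}
\end{thmd}

In (1), the leaf space projection with the same Hopf differentials is minimizing. So once folding is allowed, no condition on the Hopf differentials alone can characterize minimizers. By (3), the infinitesimal new main inequality of \cite{MS} does not imply the full one.

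\begin{remark}
The example in (3) is on the disk. We do not decide whether, for leaf spaces over a closed surface, $\mathbf E_\rho$ can have a local minimum that is not global.
\end{remark}

\section{Preliminaries}

All maps from $\tilde S$ to metric spaces are equivariant for an isometric action of $\Gamma$. Two such maps agree outside $K\subset S$ if they agree outside the preimage of $K$. We use one letter for a map of surfaces and its lift, and we lift homotopic maps compatibly.

\subsection{Energy and area}
Let $u$ be a locally Lipschitz map from $\tilde S$ to a complete non-positively curved (NPC) space. By \cite{Ki} and \cite[Section 2.3]{KS}, at almost every $z$ there is a non-negative quadratic form $g(u)$, the pullback metric, such that in a chart
\begin{equation}\label{md}
d(u(a),u(b))=\sqrt{g(u)_z(a-b)}+o(|a-z|+|b-z|).
\end{equation}
If two maps agree on a measurable set, their pullback metrics agree almost everywhere on it. For a conformal metric $\nu$ on $S$ and $K\subset S$, the energy and area are
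$$\E(K,u)=\frac12\int_K\operatorname{trace}_\nu g(u)\,dA_\nu,\qquad A(K,u)=\int_K\sqrt{\det\nolimits_\nu g(u)}\,dA_\nu.$$
We have $A\leq\E$, with equality when $g(u)$ is conformal. For maps to a product, pullback metrics and energies add. If $S'$ is a second complex structure on the same smooth surface, then $K'$ denotes $K$ with that structure. The next lemma is a version of Morrey's lemma on $\epsilon$-conformal parametrizations.

\begin{lem}\label{morrey}
Let $K\subset S$ be compact, and suppose $g(u)$ is conformal outside a compact subset of the interior of $K$. For every $\epsilon>0$ there is a smooth complex structure $S'$, equal to $S$ outside $K$, with $\E(K',u)\leq A(K,u)+\epsilon$.
\end{lem}
\begin{proof}
In the measurable conformal structure of $g(u)+s\nu$, the energy of $u$ on $K$ is at most the area of $g(u)+s\nu$. This area tends to $A(K,u)$ as $s\to0$. Fix a small $s>0$. The Beltrami form of this structure has norm $k<1$ and compact support in the interior of $K$. Approximate it almost everywhere by smooth forms of norm at most $k$ supported in $K$, and use dominated convergence.
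\end{proof}

\subsection{Leaf spaces}
Let $\phi\neq0$ be a holomorphic quadratic differential on $S$, not necessarily integrable, and set
$$\tau=(\re\sqrt\phi)^2=\tfrac12(|\phi|+\re\phi).$$
This is a continuous degenerate metric, and the $\tau$-length of a path is its transverse measure for the vertical foliation. Minimizing $\tau$-length gives a pseudo-distance on $\tilde S$. We define $T_\phi$ to be the completion of the metric quotient. When only one differential is in play, we write $\pi$ for $\pi_\phi$. A leaf or trajectory is regular if it does not run into a zero.

\begin{lem}\label{tree}
$T_\phi$ is an $\R$-tree. A straight segment of the flat metric $|\phi|$ that avoids the zeros is sent by $\pi$ to a geodesic, whose length is the $\tau$-length of the segment. In particular $g(\pi)=\tau$ and $\E(K,\pi)=\frac12\int_K|\phi|$.
\end{lem}
\begin{proof}
Exhaust $\tilde S$ by closed disks $D_j$ bounded by finitely many horizontal and vertical arcs. By uniqueness of $|\phi|$-geodesics in $\tilde S$ \cite[\S14]{St}, a vertical leaf meets a transverse straight segment at most once. Hence the leaves through the zeros and corners cut $D_j$ into finitely many rectangles, and the leaf space of $D_j$ is a finite metric tree in which transverse straight segments embed. The pseudo-distances of the $D_j$ decrease to that of $\tilde S$. The four point condition for trees and the statement about segments both pass to the limit.
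\end{proof}

We need the length-area method (see \cite[\S24]{St}) in the following form. Let $x+iy$ be a natural coordinate for $\phi$, and write $|v_x|^2=g(v)(\partial_x)$.

\begin{lem}\label{la}
Let $h$ and $v$ be locally Lipschitz maps from $\tilde S$ to a complete $\R$-tree that agree outside a compact set $K$. Suppose that $h$ sends each regular horizontal trajectory to a geodesic, with the same constant speed $a$. Then
$$\int_K|v_x|\,dxdy\geq a\int_Kdxdy.$$
\end{lem}
\begin{proof}
We may assume $a=1$. Let $Z$ be the set of unit vectors tangent to regular horizontal trajectories in $S$. It is a double cover of a set of full measure, and it carries the partially defined, area preserving horizontal flow $\Psi_s$.

Given $\xi\in Z$, lift it to $\tilde S$ and consider the geodesic $s\mapsto h(\Psi_s\xi)$ on its maximal interval. Let $\eta(\xi)$ be the parameter of the point of its closure nearest to $v(\xi)$. The function $\eta$ is measurable and independent of the lift. Since $|\eta|\leq d(v,h)$, it is bounded and supported over $K$. Nearest point projection is $1$-Lipschitz, so
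$$\eta(\Psi_t\xi)-\eta(\xi)\leq\int_0^t\big(|v_x|(\Psi_s\xi)-1\big)\,ds.$$
Choose $t>0$ so small that the flow from every vector of $Z$ over $K$ exists on $[-t,t]$, and integrate over the domain of $\Psi_t$. The left side gives $0$, and the right side gives $2t\int_K(|v_x|-1)\,dxdy$.
\end{proof}

If moreover $g(h)=\tau$, then $a=1$, and Cauchy-Schwarz yields
\begin{equation}\label{harm}
\E(K,v)\geq\frac12\int_K|v_x|^2dxdy\geq\E(K,h).
\end{equation}
So $h$ is harmonic, with Hopf differential $\phi/4$. This applies to $h=\pi$.

\subsection{Quasiconformal maps}\label{qc}
For hyperbolic surfaces, $f\simeq F$ means that suitable lifts to $\D$ agree on $\partial\D$. This holds if $f$ and $F$ are homotopic relative to the complement of a compact set. The only non-hyperbolic surfaces with a non-zero integrable holomorphic quadratic differential are tori. Every class contains a quasiconformal diffeomorphism, namely the Douady-Earle extension \cite{DE} or, on a torus, an affine map.

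If $k:S'\to S$ is continuous and in $W^{1,2}_{loc}$, we set $g(\pi\circ k)=k^*\tau$. This agrees with (\ref{md}) when $k$ is Lipschitz. By mollifying in a locally finite family of charts, we can approximate $k$ by smooth maps, uniformly and in $W^{1,2}$, with errors that decay as fast as we like at infinity. If $k$ is smooth outside a compact set, we only need to change it near that set. We refer to this as \emph{smoothing}. Energies and areas converge under smoothing because $\tau$ is continuous.

For quasiconformal $f$, the Reich-Strebel formula (\cite{RS}, see \cite[Sections 2.2 and 3.1]{MS}) reads
\begin{equation}\label{rs}
\E(f(K),\pi\circ f^{-1})-\E(K,\pi)=\RS(\phi,f).
\end{equation}
It is the integral of a pointwise identity, and holds whenever $\int_K|\phi|<\infty$ and the Beltrami form of $f$ vanishes outside $K$.

\subsection{Boundary values}
A locally rectifiable path $[0,\infty)\to S$ is \emph{divergent} if it eventually leaves every compact set. A family of paths is \emph{negligible}, or has infinite extremal length, if some Borel conformal metric $\lambda|dz|$ of finite area gives all of them infinite length \cite{Fu}. Countable unions of negligible families are negligible, and the notion is quasiconformally invariant.

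\begin{defn}\label{bvdef}
Two continuous equivariant maps $u,w$ on $\tilde S$ have the \emph{same boundary values} if the function $d(u,w)$, which descends to $S$, tends to zero along all divergent paths outside a negligible family.
\end{defn}

This is an equivalence relation. For maps that are continuous on $\overline\D$, it says that they agree on $\partial\D$.

\begin{lem}\label{bv}
If $\phi$ is integrable and $f\simeq F$, then $\pi\circ f^{-1}$ and $\pi\circ F^{-1}$ have the same boundary values. In particular, $\mathbf E_\phi$ is well-defined on $\mathbf T(S)$.
\end{lem}
\begin{proof}
We may assume $S$ is hyperbolic. The quasiconformal map $k=F^{-1}\circ f$ of $\D$ is the identity on $\partial\D$, so it moves points a hyperbolic distance at most some $R$. For $z$ in the thick part of $S$, the ball of radius $R+1$ about a lift of $z$ projects to $S$ with uniformly bounded multiplicity. The mean value inequality for $\phi$ then gives
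$$d(\pi(z),\pi(k(z)))^2\leq C\int_{B(z,R+1)}|\phi|,$$
where the ball is taken in $S$. The right side tends to zero as $z$ leaves compact sets.

For almost every divergent path $c$ in $S'$, the paths $f^{-1}(c)$ and $F^{-1}(c)$ have finite $|\phi|$-length. Hence $d(\pi\circ f^{-1},\pi\circ F^{-1})$ has a limit along $c$. Paths that end in a cusp are negligible, and the other components of the thin part are relatively compact. So for almost every $c$, the path $f^{-1}(c)$ visits the thick part at arbitrarily late times, and the limit is zero.
\end{proof}

The next lemma adapts to trees the classical approximation of Dirichlet potentials by compactly supported functions (compare \cite{Oh}).

\begin{lem}\label{cut}
Let $u,w$ be locally Lipschitz maps from $\tilde S$ to an $\R$-tree, with finite energy and the same boundary values. There are locally Lipschitz maps $u_j$, each equal to $w$ outside a compact set, with $\limsup_j\E(S,u_j)\leq\E(S,u)$.
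\end{lem}
\begin{proof}
We may assume $S$ is not compact. The function $\delta=d(u,w)$ is locally Lipschitz and has finite energy. Choose a metric $\lambda|dz|$ of finite area such that $\delta\to0$ along every divergent path of finite $\lambda$-length. Enlarging $\lambda$, we may take it positive and lower semicontinuous. Let $\lambda_\infty|dz|$ be a complete smooth metric. For $\epsilon>0$, the metric $\lambda'=\lambda+(\epsilon-\delta)_+\lambda_\infty$ gives infinite length to every divergent path. Let $\lambda_m$ be positive continuous metrics increasing to $\lambda'$.

Fix a compact set $C$ and $R>0$. We claim that for some $m$, the $R$-neighbourhood of $C$ for $\lambda_m$ is relatively compact. Otherwise there are paths $c_m$ starting in $C$, of $\lambda_m$-length less than $R$, whose endpoints leave all compact sets. Parametrize them by $\lambda_\infty$-arclength and pass to a locally uniform limit $c$. The bound on their $\lambda_1$-lengths bounds the time they spend in any compact set, so the Lipschitz path $c$ is divergent. Its $\lambda_m$-length is at most $R$ for every $m$, and hence so is its $\lambda'$-length. This contradiction proves the claim.

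The function $(1-\operatorname{dist}_{\lambda_m}(C,\cdot)/R)_+$ therefore has compact support, and its gradient is at most $\lambda/R$ on $\{\delta>\epsilon\}$. Thus, given an exhaustion $C_j$ of $S$, we can find compactly supported Lipschitz functions $0\leq\theta_j\leq1$ with $\theta_j=1$ on $C_j$ and $\E(\{\delta>1/j\},\theta_j)\leq j^{-4}$. Put
$$s_j=\tfrac1j+(\delta-j)_++(1-\theta_j)\min\{(\delta-\tfrac1j)_+,\,j\}.$$
Then $s_j\geq\delta$ outside a compact set, $s_j\to0$ pointwise, and $\E(S,s_j)\to0$.

In the tree, let $P(a,b,s)$ be the point of $[a,b]$ at distance $\min\{s,d(a,b)\}$ from $a$. It is $1$-Lipschitz in each variable, and it is locally independent of $b$ where $s<d(a,b)$. Set $u_j=P(u,w,s_j)$. On $\{\delta=0\}$ we have $u_j=u$, and on $\{\delta\leq s_j\}$ we have $u_j=w$. On the open set $\{s_j<\delta\}$ we have $\sqrt{g(u_j)}\leq\sqrt{g(u)}+|ds_j|$ in every direction. Hence
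$$\E(S,u_j)\leq\big(\E(S,u)^{1/2}+\E(S,s_j)^{1/2}\big)^2+\E(\{0<\delta\leq s_j\},w).$$
The last term tends to zero by dominated convergence.
\end{proof}

\section{Minimal maps into products of leaf spaces}\label{trees}

The main step toward Theorems A and B is that any map to $T_\phi$ can be replaced, at almost no cost in energy, by the composition of $\pi$ with a homeomorphism. No integrability is needed for this.

\begin{prop}\label{main}
Let $\phi\neq0$ be a holomorphic quadratic differential on $S$, and let $S'$ be another smooth complex structure on the same oriented surface. Let $u:\tilde S\to T_\phi$ be locally Lipschitz and equal to $\pi$ outside a compact set $C$. For every $\epsilon>0$, there is a compact set $K\supset C$ and a locally bi-Lipschitz homeomorphism $k:S'\to S$, homotopic to the identity relative to $S\setminus K$, such that
$$\E(K',\pi\circ k)\leq\E(K',u)+\epsilon.$$
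\end{prop}

The conclusion persists when $K$ is enlarged, since the two maps agree outside $K$.

\subsection{Harmonic maps to negatively curved surfaces}
Let $K\subset S$ be a compact connected subsurface with smooth, possibly empty, boundary. Call a smooth metric $\sigma$ on $K$ \emph{convex} if it has negative curvature and $\partial K$ is strictly convex, or if $(K,\sigma)$ is a flat torus. The universal cover of $(K,\sigma)$ is then a complete NPC space. We write $\E_\sigma$ for the energy of maps to $(K,\sigma)$.

\begin{thm}[Eells-Sampson, Hamilton, Schoen-Yau]\label{sy}
Let $\sigma$ be convex and let $K'$ be a smooth complex structure on $K$. Among Lipschitz maps $K'\to(K,\sigma)$ homotopic to the identity relative to $\partial K$, there is one of least energy, and it is a diffeomorphism.
\end{thm}

Existence, minimality and smoothness up to the boundary are in \cite{ES,Har,Ham}, and univalence is \cite[Theorems 3.1 and 5.1]{SY}. On a torus the map is affine. The differential is also invertible along $\partial K$. Indeed, $-\operatorname{dist}(\cdot,\partial K)$ is convex near $\partial K$, so its pullback is subharmonic and the Hopf lemma applies.

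\begin{lem}\label{metric}
For every smooth metric $\nu$ on $K$ and every $\eta>0$, there is a convex metric $\sigma$ with $\tau\leq\sigma\leq\tau+\eta\nu$.
\end{lem}
\begin{proof}
Since $S$ is not the sphere, it has a conformal metric $\nu_0|dz|^2$ of curvature $-1$ or $0$. Let $\Phi=\phi/4$, and for $s>0$ set
$$H=(|\Phi|^2+s^2\nu_0^2)^{1/2},\qquad\omega=H^{1/2}dz+\overline\Phi H^{-1/2}d\bar z.$$
As $H>|\Phi|$, the formula
$$\sigma_0=|\omega|^2=\tau+\frac{(H-|\Phi|)^2}{H}|dz|^2$$
defines a smooth metric with $\tau\leq\sigma_0\leq\tau+s\nu_0|dz|^2$. Because $\Phi$ is holomorphic,
$$d\omega=\tfrac12(\bar\partial\log H-\partial\log H)\wedge\omega.$$
The coframe $H^{1/2}dz$ satisfies the same equation, so $\sigma_0$ and $H|dz|^2$ have the same curvature form. Moreover $\Delta\log H\geq s^2\nu_0^2H^{-2}\Delta\log\nu_0$. Thus $\sigma_0$ has non-positive curvature, and negative curvature if $\nu_0$ is hyperbolic. If $\partial K=\emptyset$, take $\sigma=\sigma_0$ with $s$ small.

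Otherwise, solve $\Delta_{\sigma_0}\beta=1$ on $K$ with $\beta=0$ on $\partial K$. Then $\beta\leq0$, and the outward derivative $\partial_n\beta$ is positive. For $M>0$, the function $\chi=se^{M\beta}$ is strictly subharmonic and takes values in $(0,s]$. So $\sigma=e^{2\chi}\sigma_0$ has negative curvature and $\sigma_0\leq\sigma\leq e^{2s}\sigma_0$. If $\kappa$ is the geodesic curvature of $\partial K$ for $\sigma_0$, then that for $\sigma$ is $e^{-s}(\kappa+sM\partial_n\beta)$. Take $s$ small and then $M$ large.
\end{proof}

\subsection{Lifting maps from the tree to the surface}

\begin{proof}[Proof of Proposition \ref{main}]
Let $\nu$ be a conformal metric on $S'$. Choose a compact connected smooth subsurface $L$ containing $C$ in its interior, and fix a smooth triangulation of $L$. Each face is parametrized by a Euclidean triangle with edge vectors $e_1,e_2,e_3$. In these coordinates, subdivide each face into $N^2$ triangles with edge vectors $\pm e_l/N$. From now on, vertices, edges and triangles are those of the subdivision. All implied constants are independent of $N$.

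\emph{Step 1: a topological lift.} We define a continuous equivariant map $W_0:\tilde S\to\tilde S$ that is the identity outside the interior of $L$. Since $\pi(\tilde S)$ is dense in $T_\phi$, for each interior vertex $a$ we can choose $W_0(a)$, equivariantly, with
$$d(\pi(W_0(a)),u(a))\leq N^{-2}.$$
This also holds at the vertices of $\partial L$, where $u=\pi$. Send each edge $[a,b]$ not contained in $\partial L$ to a piecewise smooth path of $\tau$-length at most $d(u(a),u(b))+3N^{-2}$. Such a path exists by the definition of the distance on $T_\phi$. Extend over the triangles, using that $\tilde S$ is simply connected. The geodesic homotopy for a complete metric of constant curvature shows that $W_0:S\to S$ is homotopic to the identity relative to the complement of the interior of $L$.

\emph{Step 2: the target.} Choose a compact connected smooth subsurface $K$ that contains $L$ and the image of $L$ throughout this homotopy. Apply Lemma \ref{metric} on $K$. We take $\eta\leq1$ so small that $\eta\operatorname{Area}_\nu(K)\leq N^{-1}$, and that for each of the finitely many paths from Step 1, the $\sigma$-length exceeds the $\tau$-length by at most $N^{-2}$.

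Define $W$ to be the identity outside the interior of $L$. On an edge $[a,b]$ not contained in $\partial L$, let $W$ be the constant speed $\sigma$-geodesic homotopic in $K$ to $W_0|_{[a,b]}$ with fixed endpoints. It lifts to a path from $W_0(a)$ to $W_0(b)$. Since $\sigma\geq\tau$, its length $\ell_{ab}$ satisfies
\begin{equation}\label{edge}
-2N^{-2}\leq\ell_{ab}-d(u(a),u(b))\leq4N^{-2}.
\end{equation}

\emph{Step 3: filling the triangles.} For each triangle $\Delta$, the loop $W|_{\partial\Delta}$ lifts to the universal cover of $(K,\sigma)$. We extend it by the Kirszbraun theorem of Lang and Schroeder \cite{LS}: a Lipschitz map from a subset of a Euclidean plane to a complete NPC space extends to the plane with the same Lipschitz constant.

By (\ref{edge}) and $\sigma\leq\tau+\nu$, the map $W$ has speed $O(1)$ on every edge. There are $O(N)$ triangles with an edge in $\partial L$. On these we take an $O(1)$-Lipschitz extension, and their total energy is $O(N^{-1})$.

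On any other triangle $\Delta$, let $Q_\Delta$ be the constant quadratic form with $Q_\Delta(a-b)=\ell_{ab}^2$ on the three edges. It is the pullback of the Euclidean metric under the affine map to the comparison triangle, so it is non-negative. The NPC comparison inequality says that the lift of $W|_{\partial\Delta}$ is $1$-Lipschitz for $Q_\Delta$. It is therefore $1$-Lipschitz for the Euclidean metric $Q_\Delta+N^{-1}|\cdot|^2$, and we can extend it with
$$W^*\sigma\leq Q_\Delta+N^{-1}|\cdot|^2\quad\text{almost everywhere on }\Delta.$$
If $[a,b]$ is the edge of $\Delta$ parallel to $e_l$, then (\ref{edge}) gives
$$\sqrt{Q_\Delta(e_l)}=N\,d(u(a),u(b))+O(N^{-1}).$$
A quadratic form is determined by its values on $e_1,e_2,e_3$. So the forms $Q_\Delta$ are uniformly bounded, and by (\ref{md}) they converge to $g(u)$ almost everywhere on $L$ as $N\to\infty$. On $K\setminus L$ we have $W^*\sigma\leq g(u)+\eta\nu$. By dominated convergence and the choice of $\eta$, for $N$ large
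$$\E_\sigma(K',W)\leq\E(K',u)+\epsilon.$$

\emph{Step 4: harmonic replacement.} Since $K$ is aspherical, the Lipschitz map $W:K\to K$ is homotopic to $W_0$, and hence to the identity, relative to $\partial K$. Let $k$ be the diffeomorphism from Theorem \ref{sy}, extended by the identity outside $K$. Using $\tau\leq\sigma$ once more,
$$\E(K',\pi\circ k)\leq\E_\sigma(K',k)\leq\E_\sigma(K',W)\leq\E(K',u)+\epsilon.\qedhere$$
\end{proof}

\subsection{Proof of Theorem B}\label{proofB}
We first recall the mapping by heights, which is used only for the last sentence of Theorem B. Let $S$ be hyperbolic and $\phi$ integrable. By Marden and Strebel \cite{MaS}, almost every vertical leaf in $\tilde S=\D$ has two distinct endpoints on $\partial\D$. Pushing the transverse measure to the space of pairs of endpoints gives a measured lamination $m_\phi$. By work of \v{S}ari\'c (\cite{S1,S2}, see \cite[Section 2]{S3}), for every quasiconformal $f:S\to S'$ there is a unique integrable holomorphic quadratic differential $\psi=f_\#\phi$ on $S'$ with $m_\psi=f_*m_\phi$. These references use horizontal foliations, which amounts to changing the signs of $\phi$ and $\psi$.

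\begin{lem}\label{heights}
There is an equivariant isometry $T_\psi\to T_\phi$ under which $\pi_\psi$ has the same boundary values as $\pi_\phi\circ f^{-1}$.
\end{lem}
\begin{proof}
The isometry is the usual identification of both trees with the dual tree of the lamination, which we recall. Call a leaf good if it is regular, has two distinct endpoints, and does not project to a branch point. A separable tree has countably many branch points, so almost every leaf is good. The two sides of a good leaf correspond to the two components of the complement of its image. The distance between two good leaves is the transverse measure of the good leaves that separate them.

Good leaves with the same pair of endpoints are linearly ordered, and there is more than one only if the pair is an atom. Match the leaves of $\phi$ and $\psi$ by their endpoints, and within an atom by order and transverse measure. This gives an equivariant, measure preserving bijection between sets of good leaves of full measure, which respects sides. It extends to the required isometry.

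Fix a countable family of matched leaves whose images meet the interior of every non-trivial segment of the tree. Along the lift $\tilde c$ of almost every divergent path in $S'$, the maps $\pi_\psi$ and $\pi_\phi\circ f^{-1}$ trace paths of finite length, and so they converge. Suppose the limits differ. Then they are separated by the common image of a pair $\ell_\phi,\ell_\psi$ from our family. The arcs $f(\ell_\phi)$ and $\ell_\psi$ have the same endpoints, and $\tilde c$ eventually lies on one side of the first and on the opposite side of the second. Hence $\tilde c$ converges to one of these endpoints.

The paths in $\D$ that converge to a point of a given countable set are negligible. So are their projections to $S'$, as one sees by summing the relevant area form over the deck group.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{cut} and (\ref{harm}), $\pi$ has the least energy among locally Lipschitz maps with its boundary values. Hence $\mathbf E_\phi(S)=\E(S,\pi)=\frac12\|\phi\|$. In view of (\ref{rs}), the displayed formula of the theorem is equivalent to
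\begin{equation}\label{inf}
\mathbf E_\phi([f])=\inf_{F\simeq f}\E(S',\pi\circ F^{-1}).
\end{equation}

Let $F\simeq f$. Smoothing $F^{-1}$ gives locally Lipschitz maps with the same boundary values as $\pi\circ F^{-1}$, whose energies tend to $\E(S',\pi\circ F^{-1})$. By Lemma \ref{bv} they are competitors for $\mathbf E_\phi([f])$. So the left side of (\ref{inf}) is at most the right side.

Conversely, take $f$ to be a quasiconformal diffeomorphism and use it to identify the smooth surfaces underlying $S$ and $S'$. By Lemma \ref{cut}, applied on $S'$, there is a locally Lipschitz $u$ equal to $\pi$ outside a compact set with $\E(S',u)\leq\mathbf E_\phi([f])+\epsilon$. Let $k$ be given by Proposition \ref{main}. Then $F=k^{-1}$ is quasiconformal, $F\simeq f$, and $\E(S',\pi\circ F^{-1})\leq\mathbf E_\phi([f])+2\epsilon$. This proves (\ref{inf}).

Finally, by Lemma \ref{heights} the competitors for $\mathbf E_\phi([f])$ are exactly those for $\mathbf E_\psi(S')$. We saw at the start of the proof that the latter infimum is attained by $\pi_\psi$ and equals $\frac12\|\psi\|$.
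\end{proof}

\subsection{Proof of Theorem A}
We now write $\pi=(\pi_1,\dots,\pi_n)$ for the map to $X$. Since the $\phi_i$ sum to zero, $g(\pi)=\frac12\sum_i|\phi_i|$ is conformal, and so $A(K,\pi)=\E(K,\pi)$ for every $K$. For a family $f_1,\dots,f_n$ supported in $K$, summing (\ref{rs}) gives
\begin{equation}\label{sum}
\sum_{i=1}^n\RS(\phi_i,f_i)=\E(f_1(K),w)-A(K,\pi),\qquad w=(\pi_i\circ f_i^{-1})_{i=1}^n.
\end{equation}

\begin{proof}[Proof of Theorem A]
The maps $f_i$ can be varied independently within their class. So Theorem B gives
$$\mathbf E_\rho([f])-\mathbf E_\rho(S)=\inf_{f_1,\dots,f_n\simeq f}\ \sum_{i=1}^n\RS(\phi_i,f_i),$$
and (1) is equivalent to (2). Clearly (2) implies (3). The next two paragraphs do not use integrability.

Assume (3). Let $u=(u_1,\dots,u_n)$ be locally Lipschitz and equal to $\pi$ outside a compact set. By Lemma \ref{morrey}, there is a compact $K$ and a complex structure $S'$, equal to $S$ outside $K$, with $\E(K',u)\leq A(K,u)+\epsilon$. Apply Proposition \ref{main} to each $u_i$ to obtain $k_i$, and enlarge $K$ so that it serves for all $i$. The maps $f_i=k_i^{-1}$ form a compactly supported family. By (\ref{sum}),
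$$0\leq\sum_{i=1}^n\E(K',\pi_i\circ k_i)-A(K,\pi)\leq A(K,u)-A(K,\pi)+(n+1)\epsilon.$$
The difference of areas does not depend on $K$, so (4) follows on letting $\epsilon\to0$.

Assume (4), and let $f_1,\dots,f_n$ be supported in a compact subset of the interior of $K$. Smoothing the maps $f_i^{-1}\circ f_1$ and passing to the limit shows that $A(K,w\circ f_1)\geq A(K,\pi)$. By the change of variables formula for quasiconformal maps,
$$\E(f_1(K),w)\geq A(f_1(K),w)=A(K,w\circ f_1)\geq A(K,\pi).$$
By (\ref{sum}), this is (3).

It remains to show that (4) implies (1). Represent a point of $\mathbf T(S)$ by a quasiconformal diffeomorphism $f:S\to S'$. By Lemma \ref{cut}, $\mathbf E_\rho([f])$ is the infimum of $\E(S',u)$ over locally Lipschitz maps $u$ equal to $\pi\circ f^{-1}$ outside a compact set. For each such $u$,
$$\E(S',u)\geq A(S,u\circ f)\geq A(S,\pi)=\mathbf E_\rho(S).\qedhere$$
\end{proof}

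\begin{proof}[Proof of Corollary A]
We use condition (3). A family on a subdomain that is supported in $K$ extends to $S$, by gluing its target to $S\setminus K$ along the common conformal map. Conversely, a compactly supported family on $S$ restricts, along with its homotopies, to every sufficiently large relatively compact subdomain. For the last claim, note that for a fixed compactly supported family, the left side of (\ref{nmi}) is continuous under locally uniform convergence of the $\phi_i$.
\end{proof}

\subsection{Proof of Theorem C}
We bound the area of each projection to a product of two trees. For $n=2$ this is the intersection number estimate that underlies \cite{We} and \cite{SaS}.

\begin{proof}[Proof of Theorem C]
By Theorem A, it is enough to consider a family supported in a compact subset of the interior of $K$. Let $w=(w_i)$ be as in (\ref{sum}). The differentials $dw_i$ and $d\pi_i$ are $1$-forms defined up to sign.

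Fix $i\neq j$, and let $x+iy$ be a natural coordinate for $-\phi_j$, so that $d\pi_j=\pm dy$. Since $\phi_i$ is a constant multiple of $\phi_j$, Lemma \ref{tree} shows that $\pi_i$ sends the horizontal trajectories of $-\phi_j$ to geodesics of one constant speed. Apply Lemma \ref{la} to smoothings of $f_i^{-1}\circ f_j$ and pass to the limit:
$$\int_{f_1(K)}|dw_i\wedge dw_j|=\int_K|(\pi_i\circ f_i^{-1}\circ f_j)_x|\,dxdy\geq\int_K|d\pi_i\wedge d\pi_j|.$$
By the Cauchy-Binet formula, the area form of $w$ is $(\sum_{i<j}|dw_i\wedge dw_j|^2)^{1/2}$. Minkowski's inequality now gives
$$A(f_1(K),w)^2\geq\sum_{i<j}\Big(\int_{f_1(K)}|dw_i\wedge dw_j|\Big)^2\geq\sum_{i<j}\Big(\int_K|d\pi_i\wedge d\pi_j|\Big)^2=A(K,\pi)^2.$$
The last step is an equality because the forms $|d\pi_i\wedge d\pi_j|$ are constant multiples of one area form. Since energy dominates area, (\ref{sum}) finishes the proof.
\end{proof}

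\section{Folded maps and classical minimal surfaces}\label{folded}

The three subsections below prove the three parts of Theorem D. For a minimal map $h=(h_1,h_2,h_3)$ to $\R^3$ we take $\phi_i=4(\partial h_i)^2$, which is four times the Hopf differential of $h_i$. Then $g(\pi_i)=dh_i^2$, and $h_i=p_i\circ\pi_i$ for a $1$-Lipschitz map $p_i:T_{\phi_i}\to\R$.

\subsection{A folded map on a closed surface}

\begin{proof}[Proof of Theorem D(1)]
Let $S$ be the genus $2$ curve $y^2=x^5-1$, and let $\alpha=dx/y$. Then $\alpha^2$ is the pullback under $x$ of $q=dx^2/(x^5-1)$, which has five simple poles and a simple zero at $\infty$. Let $O$ be the sphere with cone points of order $2$ at the poles. This is a hyperbolic orbifold, and $q$ lifts to a holomorphic differential $\tilde q$ on its universal cover $\D$. Since $x$ has local degree $2$ over the cone points, it lifts to a holomorphic map $B:\tilde S\to\D$, equivariant for a homomorphism from $\Gamma$ to the orbifold group. Define
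$$h=(h_1,h_2)=\Big(\pi_{\tilde q}\circ B,\ \im\int\alpha\Big):\tilde S\to T_{\tilde q}\times\R.$$
The map $B$ carries horizontal trajectories of $\alpha^2$ isometrically into those of $\tilde q$. So (\ref{harm}) shows that $h_1$ minimizes the energy, and clearly $h_2$ does too. The Hopf differentials are $\pm\alpha^2/4$. Hence $h$ is minimal, and the new main inequality holds by Theorem C.

Near the point over $\infty$ there is a coordinate $z$ with $\alpha=d(z^3)$, in which $B(z)=z^2$ for a suitable coordinate on $\D$. On a small disk $\{|z|\leq r\}$, the map $h$ takes values in the product of a tripod with $\R$. This product is a union of three pages $P_1,P_2,P_3$ along a line. The rays $\re z^3=0$ cut the disk into six sectors. They are mapped to half-disks of radius $R=r^3$ in the pages $P_1,P_2,P_3,P_1,P_2,P_3$, in that order. The area is therefore $3\pi R^2$.

Let $\gamma_j$ be the semicircle in $P_j$, with all three oriented from the same endpoint. The boundary of our disk traces the loop
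$$\gamma_1\,(\gamma_2^{-1}\gamma_3)\,\gamma_1^{-1}\,(\gamma_2\gamma_3^{-1}).$$
Each loop in parentheses bounds a flat disk of radius $R$ in $P_2\cup P_3$, and the two copies of $\gamma_1$ bound a strip of area zero. So the boundary has a Lipschitz filling of area $2\pi R^2$. Making this replacement equivariantly gives a map $u$ with $A(S,u)<A(S,h)=\E(S,h)$. By Lemma \ref{morrey}, $\E(S',u)<\E(S,h)$ for some $S'$. Thus $S$ does not minimize the energy functional. Unbranched covers of $S$ give examples in every genus.
\end{proof}

\subsection{A disk that minimizes only in the product of trees}
Consider the minimal map given by
$$P=h_1+ih_2=z^2-\tfrac12\bar z^4,\qquad h_3=\tfrac43\re z^3.$$
Its holomorphic derivatives are $z-z^3$, $-i(z+z^3)$ and $2z^2$. It has a true branch point at $0$, so by Osserman's argument \cite{Os} it is not area minimizing. We include a direct check by a third variation, in the spirit of \cite{Tr}. Let $\D_s=\{|z|<s\}$.

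\begin{lem}\label{notmin}
For every $s>0$, $h|_{\overline{\D_s}}$ does not minimize area for its boundary values.
\end{lem}
\begin{proof}
For small $t>0$, parametrize an ellipse by $e^{i\theta}+te^{-i\theta}$, and extend the values $h(se^{i\theta})$ harmonically to its interior. There are polynomials $C_k$ with $C_k(z+t/z)=z^k+t^kz^{-k}$. On the ellipse, $C_k=(1+t^k)\cos k\theta+i(1-t^k)\sin k\theta$. By Green's formula, the harmonic extension of $\sum_k(a_k\cos k\theta+b_k\sin k\theta)$ has energy
$$\frac\pi2\sum_kk\Big(a_k^2\,\frac{1-t^k}{1+t^k}+b_k^2\,\frac{1+t^k}{1-t^k}\Big).$$
In $(h_1,h_2)$, the frequencies $2$ and $4$ occur with equal weights for sine and cosine, so their contribution changes by $O(t^4)$. Including $h_3=\frac43s^3\cos3\theta$, the total energy is $A(\D_s,h)-\frac{16\pi}3s^6t^3+O(t^4)$. The area of the extension is no larger.
\end{proof}

\begin{lem}\label{calib}
On some neighbourhood $\Omega$ of $0$, the map $\pi$ to the product of leaf spaces is area minimizing.
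\end{lem}
\begin{proof}
We construct a calibration. Write $P=\zeta^2$, where $\zeta=z(1-\bar z^4/2z^2)^{1/2}$ is a $C^1$ coordinate near $0$. Let $\beta=\frac43\im z^3$ be the conjugate of $h_3$. Take $\Omega=\{|\zeta|<r\}$, with $r$ so small that $|d\beta|\leq\frac12|dP|$ on $\Omega$.

The leaf spaces $T_1,T_2$ of $h_1=\re\zeta^2$ and $h_2=\im\zeta^2$ are stars with four legs. The map $\Pi=(\pi_1,\pi_2)$ sends the eight sectors $k\pi/4<\arg\zeta<(k+1)\pi/4$ diffeomorphically onto open quarter-disks $V_k$. These lie in eight distinct squares of $T_1\times T_2$, and two of the squares share a leg only if the sectors are adjacent.

We claim that $|\beta(a)-\beta(a')|\leq d(\Pi(a),\Pi(a'))$. If $a$ and $a'$ lie in the union of two adjacent closed sectors, which $P$ maps to a half-disk, then $|\beta(a)-\beta(a')|\leq\frac12|P(a)-P(a')|$, and the claim follows. Otherwise they lie over different legs in both trees, and
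$$|\beta(a)-\beta(a')|\leq\tfrac12(|P(a)|+|P(a')|)\leq d(\Pi(a),\Pi(a')).$$
By McShane's extension theorem, $\beta=b\circ\Pi$ for a $1$-Lipschitz function $b$ on $T_1\times T_2$. Define $\chi=(1-|\nabla b|^2)^{1/2}$ on $\bigcup_kV_k$, and $\chi=0$ elsewhere.

Let $u=(U,u_3)$ be a compactly supported Lipschitz modification of $\pi=(\Pi,\pi_3)$, and put $v=p_3\circ u_3$. The area forms satisfy
\begin{equation}\label{cal}
dA_u\geq(\chi\circ U)\,dA_U+dv\wedge d(b\circ U).
\end{equation}
Where $U$ lies in some $V_k$, this is the Cauchy-Schwarz inequality for the three Jacobians of $(U,v)$. Elsewhere it holds because $(v,b\circ U)$ is the composition of $u$ with a $1$-Lipschitz map to $\R^2$.

Equality holds in (\ref{cal}) for $u=\pi$. Indeed, over $V_k$ the surface is the graph of a function $f$ of $(x_1,x_2)=(h_1,h_2)$. With $J=(1+|\nabla f|^2)^{1/2}$, we have $db=(f_{x_1}dx_2-f_{x_2}dx_1)/J$ and $\chi=1/J$. Both sides of (\ref{cal}) are then $J\,dx_1\wedge dx_2$.

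By Stokes' theorem, the last term of (\ref{cal}) has the same integral for $u$ as for $\pi$. Next, compose $U$ with the nearest point projection to the square containing $V_k$. The result has degree $\pm1$ over each point of $V_k$, because this is true for $\Pi$ and the boundary values agree. An interior point of the square has only itself as a preimage under the projection, so $U$ covers $V_k$. The area formula gives
$$\int_\Omega(\chi\circ U)\,dA_U\geq\sum_k\int_{V_k}\chi=\int_\Omega(\chi\circ\Pi)\,dA_\Pi.$$
Integrating (\ref{cal}), we conclude that $A(\Omega,u)\geq A(\Omega,\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem D(2)]
Take $\overline{\D_s}\subset\Omega$. The new main inequality holds on $\D_s$ by Lemma \ref{calib}, Theorem A and Corollary A. By Lemma \ref{notmin}, $h$ is not area minimizing there.
\end{proof}

\subsection{A stable disk that violates the inequality}
We look for a disk on the boundary of the stable range whose third variation is non-zero. We also arrange that the coordinate functions have no critical points, so that nearby surfaces lift to the product of trees.

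\begin{proof}[Proof of Theorem D(3)]
Let $D$ be the union of $\D$ and the disk of radius $\frac12$ about $e^{i\pi/4}$, and let $G:\D\to D\setminus\{0\}$ be a universal covering map. Given a nowhere vanishing holomorphic function $\omega$ on $\D$, set
$$h=\re\int\big(\tfrac12(1-G^2),\ \tfrac i2(1+G^2),\ G\big)\,\omega\,dz.$$
This is a minimal immersion. Since $G$ omits $0,\pm1,\pm i$, no $h_i$ has a critical point. The induced metric is $\frac14|\omega|^2(1+|G|^2)^2|dz|^2$, and for a suitable unit normal $\mathbf n$ the second fundamental form is $\mathrm{II}=-\re(\omega G'dz^2)$. Expanding the area element of a normal graph gives
\begin{equation}\label{expand}
A(h+t\psi\mathbf n)=A(h)+\frac{t^2}2\mathbf Q(\psi)+t^3\int\psi\,\mathrm{II}(\nabla\psi,\nabla\psi)\,dA_h+O(t^4),
\end{equation}
where the gradient is taken in the induced metric and
$$\mathbf Q(\psi)=\int\Big(4|\psi_z|^2-\frac{8|G'|^2}{(1+|G|^2)^2}\psi^2\Big)dxdy.$$

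The form $\mathbf Q$ does not depend on $\omega$. It is the pullback under $G$ of the form $\int(|\nabla\psi|^2-2\psi^2)$ on the round sphere. A hemisphere has first Dirichlet eigenvalue $2$, the domain $D$ is strictly larger than a hemisphere, and a point has zero capacity. So the spherical form takes a value $-c<0$ on some smooth function with compact support in $D\setminus\{0\}$. Lift this function to the infinite cyclic cover and cut it off outside $m$ periods. Then $\mathbf Q=-mc+O(1)$, which is negative for large $m$.

The first Dirichlet eigenvalue of $\mathbf Q$ on $\D_r$ is continuous and strictly decreasing in $r$, and it is positive for small $r$. It therefore vanishes for some $r<1$, and $h$ is strictly stable on $\overline{\D_s}$ for all $s<r$. Let $\psi>0$ be a first eigenfunction on $\D_r$. Then $\psi_{z\bar z}=-2|G'|^2(1+|G|^2)^{-2}\psi$, and the outward derivative $\partial_n\psi$ is negative on $\partial\D_r$. The coefficient of $t^3$ in (\ref{expand}) is
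$$-16\re\int_{\D_r}\frac{\overline{G'}\,\psi\,\psi_z^2}{\omega(1+|G|^2)^2}\,dxdy=\frac83\re\int_{\D_r}\frac{(\psi_z^3)_{\bar z}}{\omega G'}\,dxdy=\frac43\im\int_{\partial\D_r}\frac{\psi_z^3}{\omega G'}\,dz.$$
On the boundary $\psi_z=\frac12e^{-i\theta}\partial_n\psi$, so
$$\im\int_{\partial\D_r}z^2\psi_z^3\,dz=\frac{r^3}8\int_0^{2\pi}(\partial_n\psi)^3d\theta\neq0.$$
Hence the coefficient is non-zero for at least one of the two choices $1/(\omega G')=2\pm z^2$. We fix such a choice. Since $\mathbf Q(\psi)=0$, there are arbitrarily small $t$ with $A(\D_r,h+t\psi\mathbf n)<A(\D_r,h)$. For each such $t$, the same inequality holds with $\psi_\epsilon=(\psi-\epsilon)_+$ in place of $\psi$ once $\epsilon$ is small.

It remains to lift this competitor. Let $k_i(z)$ be the point reached from $z$ by flowing for time $t\psi_\epsilon(z)\mathbf n_i(z)$ along the vector field $\nabla h_i/|\nabla h_i|^2$, which is smooth near $\overline{\D_r}$. Since $\psi\leq C(r-|z|)$, for $|t|$ below a bound independent of $\epsilon$ we have $|k_i(z)-z|\leq\frac12(r-|z|)$. So $k_i$ is a Lipschitz self-map of $\D_r$ that is the identity outside a compact set. The same is then true on $\D_s$ for $s<r$ close to $r$.

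By construction $h_i\circ k_i=h_i+t\psi_\epsilon\mathbf n_i$. Thus the map $(\pi_i\circ k_i)_{i=1}^3$ to the product of the leaf spaces of $\D_s$ has the same pullback metric as $h+t\psi_\epsilon\mathbf n$, and its area is less than that of $\pi$. By Theorem A, the strictly stable immersion $h|_{\overline{\D_s}}$ violates the new main inequality.
\end{proof}

\end{document}
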